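\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of Karasev's theorem\dots]{A short proof of Karasev's theorem on the multiplicity of continuous maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $q$ a power of two, Karasev defined a characteristic class $s_{q,d}$ of $f^*TN-TM$ whose nonvanishing forces a continuous map $f:M\to N$ of codimension $d$ to take the same value at $q$ distinct points. He proved that $s_{q,d}\equiv w_{d+1}^{q-1}$ modulo the higher Stiefel--Whitney classes.

We prove this by reducing to a one-dimensional source, where the relevant configuration space is a point and nothing is left to compute. The bound on the multiplicity of maps from a real projective space to a Euclidean space follows.
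\end{abstract}

\maketitle

\section{Introduction}

Let $f:M\to N$ be a continuous map of manifolds. A \emph{coincident $q$-tuple} of $f$ consists of $q$ distinct points of $M$ with a common image, and $f$ has \emph{multiplicity} at least $q$ if such a tuple exists.

For $q=2$ there are classical criteria in terms of Stiefel--Whitney classes, see~\cite{cf1960}. For every $q=2^k$ Karasev~\cite{kar2010} introduced an obstruction $s_{q,d}$, where $d=\dim N-\dim M$, and determined it modulo $w_{d+2},w_{d+3},\ldots$. His proof constructs a nonlinear fiberwise map over a Grassmannian, locates its coincident tuples on translates of the moment curve, and recognizes the resulting Schubert cycle. The subject was taken further in~\cite{kar2010reg}, by means of external Steenrod squares, and by Blagojevi\'c and Karasev~\cite{bk2016}, who work over the full unordered configuration space and state a criterion in terms of determinants of Stiefel--Whitney classes.

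The proof given here rests on one observation. The class does not change when the same vector bundle is added to the source and to the target. In the papers~\cite{kar2010,bk2016} such stability serves to enlarge the source until it is trivial. But it also allows one to shrink the source, and working modulo $w_{d+2},w_{d+3},\ldots$ is exactly what lets it shrink to a \emph{line}. Over a line the configuration space is one point, and the answer is the Euler class of $q-1$ copies of the target. Thus we need no test map, no Schubert calculus or determinantal identities, and no information on the cohomology of configuration spaces or of symmetric groups.

The ingredients have earlier sources. The products of spheres that serve as configuration spaces are due to Hung~\cite{hung1990}; the same spaces appear in Gromov's Borsuk--Ulam theorem~\cite{grom2003,mem2009}. The stability of the set of coincident tuples and the fact that the configurations on a line form one orbit are both noted in~\cite[Section~6]{kar2010}. Finding a universal polynomial from its values on small examples is a familiar method for Thom polynomials~\cite{rim2001}. We use no result of these papers.

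Sections~\ref{conf-sec} and~\ref{class-sec} contain the definitions and the statement of Theorem~\ref{main}, which is proved in Section~\ref{proof-sec}. In Section~\ref{maps-sec} we pass from bundles to manifolds and obtain Theorem~\ref{proj} on projective spaces.

\section{The configuration space bundle}
\label{conf-sec}

Fix $q=2^k\ge 2$ and positive numbers $\delta_1,\ldots,\delta_k$ with
\begin{equation}
\label{deltas}
\delta_j>\delta_{j+1}+\dots+\delta_k\quad\text{for all } j<k.
\end{equation}
We label $q$-tuples by the words $\lambda=\lambda_1\ldots\lambda_k$ in the letters $\pm1$. These are the leaves of a rooted binary tree, whose inner vertices are the $q-1$ words $v$ of length $|v|<k$. Let $G$ be the automorphism group of this tree; it is a Sylow $2$-subgroup of the permutation group $\Sigma_q$ of the leaves. An automorphism is given by deciding at each inner vertex whether to exchange the two branches, so $|G|=2^{q-1}$.

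Let $A\subset\mathbb R^q$ be the representation of $\Sigma_q$ on the vectors with zero sum. For a Euclidean space $E$, the space $A\otimes E$ consists of the $q$-tuples $(x_\lambda)$ in $E$ with zero sum. We introduce coordinates $u_v\in E$ on it, one for each inner vertex, by
\begin{equation}
\label{coords}
x_\lambda=\sum_{j=1}^k \lambda_j\,\delta_j\,u_{\lambda_1\ldots\lambda_{j-1}}.
\end{equation}
Indeed, if $b_v$ is the barycenter of the points whose labels begin with $v$, then the barycenters at the two children of $v$ are $b_v\pm\delta_{|v|+1}u_v$. So (\ref{coords}) is an injective linear map $E^{q-1}\to A\otimes E$, and the dimensions agree. This description also shows that $G$ acts on the $u_v$ by permutations and changes of sign.

\begin{defn}
Let $Q(E)\subset A\otimes E$ be the $G$-invariant product of $q-1$ spheres given by $|u_v|=1$ for all $v$.
\end{defn}

If two labels $\lambda,\lambda'$ first differ in the $j$-th letter, then on $Q(E)$
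\begin{equation}
\label{distinct}
|x_\lambda-x_{\lambda'}|\ge 2\delta_j-2(\delta_{j+1}+\dots+\delta_k)>0.
\end{equation}
Hence the $q$ points are distinct, and $G$ acts freely on $Q(E)$.

\begin{defn}
Let $\xi$ be a Euclidean vector bundle of positive dimension over a CW complex $B$. Applying $Q$ to each fiber gives $Q(\xi)$, and we put
$$
\pi: X(\xi)=Q(\xi)/G\to B.
$$
\end{defn}

The fiber of $\pi$ is a closed manifold of dimension $(q-1)(\dim\xi-1)$. In the notation of~\cite{kar2010}, $X(\xi)$ is $Q^q_B(\xi)/\Sigma^{(2)}_q$.

\section{The characteristic class of coincident $2^k$-tuples}
\label{class-sec}

Cohomology is taken modulo $2$, the Euler class $e$ is the top Stiefel--Whitney class, and $\epsilon^\mu$ is the trivial bundle of dimension $\mu$. We use the following standard facts (see~\cite{ms1974} for characteristic classes).

\begin{itemize}
\item The Euler class is multiplicative, and is zero if there is a nowhere zero section. Over a closed manifold it is Poincar\'e dual to the zero set of any section transversal to zero.
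\item $H^*(BO(r))$ is the polynomial ring $\mathbb F_2[w_1,\ldots,w_r]$.
\item For a bundle $\pi:X\to B$ whose fiber is a closed manifold, integration along the fiber $\pi_!:H^*(X)\to H^*(B)$ lowers the degree by the dimension of the fiber, is $H^*(B)$-linear, and commutes with pullbacks. For a smooth bundle over a closed manifold, $\pi_!(a)\frown[B]=\pi_*(a\frown[X])$.
\end{itemize}

Let $\eta$ be a second vector bundle over $B$. We write $A\otimes\eta$ also for the vector bundle $(Q(\xi)\times_B(A\otimes\eta))/G$ over $X(\xi)$. Its sections are the $G$-equivariant fiberwise maps $Q(\xi)\to A\otimes\eta$.

\begin{defn}[\cite{kar2010}]
\label{s-defn}
With $d=\dim\eta-\dim\xi$, put
$$
s_q(\xi,\eta)=\pi_!\,e(A\otimes\eta)\in H^{(q-1)(d+1)}(B).
$$
\end{defn}

The meaning of this class is as follows.

\begin{lem}
\label{obstruction}
If $s_q(\xi,\eta)\ne0$, then for every continuous $G$-equivariant fiberwise map $(z_\lambda):Q(\xi)\to\eta^{\oplus q}$ there is a point at which all the $z_\lambda$ are equal. In particular, every continuous fiberwise map $\psi:\xi\to\eta$ has a coincident $q$-tuple in some fiber.
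\end{lem}

\begin{proof}
Subtracting from the $z_\lambda$ their mean gives a section of $A\otimes\eta$. It has a zero, because $e(A\otimes\eta)\neq0$. For the last claim take $z_\lambda=\psi(x_\lambda)$.
\end{proof}

For $d<-1$ the class has negative degree, so let $d\ge-1$, with the convention $w_0=1$. We can now state~\cite[Theorem~1]{kar2010}, together with the existence of the polynomial to which it refers.

\begin{thm}
\label{main}
There is a polynomial $s_{q,d}\in\mathbb F_2[w_1,w_2,\ldots]$ such that, whenever $\dim\eta-\dim\xi=d$, the class $s_q(\xi,\eta)$ equals the value $s_{q,d}(\eta-\xi)$ of this polynomial on the Stiefel--Whitney classes of $\eta-\xi$. It satisfies
$$
s_{q,d}\equiv w_{d+1}^{q-1}\mod w_{d+2},w_{d+3},\ldots.
$$
\end{thm}

\section{Proof of Theorem~\ref{main}}
\label{proof-sec}

An identity between characteristic classes of a given degree need only be checked for the universal bundles, and hence over products of finite Grassmannians. So, when proving such an identity, we may assume that $B$ is a closed manifold and the bundles are smooth.

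\begin{lem}
\label{stable}
$s_q(\xi\oplus\zeta,\eta\oplus\zeta)=s_q(\xi,\eta)$ for any vector bundle $\zeta$ over $B$.
\end{lem}

\begin{proof}
The projection $\xi\oplus\zeta\to\zeta$ gives a $G$-equivariant map $Q(\xi\oplus\zeta)\to A\otimes\zeta$, that is, a section of $A\otimes\zeta$ over $X(\xi\oplus\zeta)$. Over a point $p\in B$, in the coordinates (\ref{coords}), it is the product of $q-1$ copies of the projection of the unit sphere $S(\xi_p\oplus\zeta_p)$ to $\zeta_p$. This projection vanishes exactly on $S(\xi_p)$, and it is a submersion there, since the tangent spaces of the big sphere at these points contain $\zeta_p$. So the section is transversal to zero, and its zero set is the submanifold $i:X(\xi)\hookrightarrow X(\xi\oplus\zeta)$. Therefore
$$
e(A\otimes\eta)\,e(A\otimes\zeta)\frown[X(\xi\oplus\zeta)]
=e(A\otimes\eta)\frown i_*[X(\xi)]
=i_*\bigl(e(A\otimes\eta)\frown[X(\xi)]\bigr).
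$$
Projecting both ends to $B$ gives the Poincar\'e dual of the claim.
\end{proof}

\begin{lem}
\label{line}
$s_q(\epsilon^1,\eta)=e(\eta)^{q-1}$.
\end{lem}

\begin{proof}
The set $Q(\mathbb R)=(S^0)^{q-1}$ has $2^{q-1}=|G|$ points, so it is a single free orbit. Hence $X(\epsilon^1)=B$, and the bundle $A\otimes\eta$ over it is $\eta^{\oplus(q-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $r\ge d+1$ let $\gamma^r$ be the universal bundle over $BO(r)$, and put
$$
S_r=s_q(\epsilon^{r-d},\gamma^r)\in\mathbb F_2[w_1,\ldots,w_r].
$$
The bundle $\gamma^r\oplus\epsilon^1$ is a pullback of $\gamma^{r+1}$, so by Lemma~\ref{stable} the substitution $w_{r+1}=0$ turns $S_{r+1}$ into $S_r$. All the $S_r$ have degree $(q-1)(d+1)$ and contain no variable of larger index, so the sequence is eventually constant. Call its final value $s_{q,d}$. Then each $S_r$ is obtained from $s_{q,d}$ by setting $w_i=0$ for all $i>r$.

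Given $\xi$ and $\eta$ over a closed manifold, choose $\xi^\perp$ with $\xi\oplus\xi^\perp=\epsilon^\mu$. The bundle $\eta\oplus\xi^\perp$ is a pullback of $\gamma^{\mu+d}$ and has the Stiefel--Whitney classes of $\eta-\xi$. By Lemma~\ref{stable},
$$
s_q(\xi,\eta)=s_q(\epsilon^\mu,\eta\oplus\xi^\perp)=S_{\mu+d}(\eta\oplus\xi^\perp)=s_{q,d}(\eta-\xi).
$$

Finally, setting $w_i=0$ for all $i>d+1$ turns $s_{q,d}$ into $S_{d+1}=s_q(\epsilon^1,\gamma^{d+1})$, which is $w_{d+1}^{q-1}$ by Lemma~\ref{line}.
\end{proof}

\begin{rem}
In~\cite[Section~6]{kar2010} the class has a second description. It is the coefficient $s\in H^*(B)$ in an expansion
$$
e(A\otimes(\eta\oplus\xi^\perp))=e(A)^{\mu-1}\times s+\ldots
$$
over $K^q(\mathbb R^\mu)/\Sigma_q\times B$, where $K^q(\mathbb R^\mu)$ is the space of all $q$-tuples of distinct points and the omitted terms have smaller degree in the first factor. The two lemmas show that this is the same class. Pull the expansion back to $X(\epsilon^\mu)=Q(\mathbb R^\mu)/G\times B$ and apply $\pi_!$. The left side gives $s_q(\epsilon^\mu,\eta\oplus\xi^\perp)=s_q(\xi,\eta)$. On the right the omitted terms give zero by degree, while
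$$
\pi_!\bigl(e(A)^{\mu-1}\bigr)=s_q(\epsilon^\mu,\epsilon^{\mu-1})=s_q(\epsilon^1,\epsilon^0)=1.
$$
Hence $s=s_q(\xi,\eta)$.
\end{rem}

\section{Corollaries for maps of manifolds}
\label{maps-sec}

Let $M$ be a closed Riemannian manifold of positive dimension with injectivity radius $\rho>2\delta_1$, and let $N$ be a smooth manifold without boundary. As in~\cite{kar2010}, the coincident tuples can be found with a prescribed shape.

\begin{defn}
Let $Q^q(M,\delta_1,\ldots,\delta_k)$ be the set of $q$-tuples $(y_\lambda)$ in $M$ that extend to the inner vertices of the tree so that the points at the two children of each $v$ are at distance $2\delta_{|v|+1}$ and have midpoint $y_v$.
\end{defn}

The estimate (\ref{distinct}) uses only the triangle inequality, so such a tuple consists of distinct points.

\begin{lem}
\label{maps}
Let $f:M\to N$ be continuous and $s_q(TM,f^*TN)\ne0$. If $\delta_1$ is small enough, then $f$ has a coincident $q$-tuple in $Q^q(M,\delta_1,\ldots,\delta_k)$. For $N=\mathbb R^n$ the condition $2\delta_1<\rho$ suffices.
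\end{lem}

\begin{proof}
Take a point of $Q(T_pM)$ with coordinates $(u_v)$. For each $\lambda$ draw a broken geodesic from $p$ whose $j$-th segment has length $\delta_j$ and starts in the direction of $\lambda_ju_{\lambda_1\ldots\lambda_{j-1}}$, transported parallelly along the preceding segments. Let $y_\lambda$ be its endpoint. The group $G$ only relabels these $q$ paths, so $(y_\lambda)$ is a continuous equivariant map $Q(TM)\to M^q$. The two segments issuing from a vertex $v$ have opposite directions. Together they form a geodesic of length $2\delta_{|v|+1}<\rho$, which is therefore the unique shortest path between its ends. Thus $(y_\lambda)\in Q^q(M,\delta_1,\ldots,\delta_k)$.

Choose a Riemannian metric on $N$. Every $y_\lambda$ is within $2\delta_1$ of $p$, so by compactness of $M$ the vectors
$$
z_\lambda=\exp_{f(p)}^{-1}f(y_\lambda)\in T_{f(p)}N
$$
are defined and continuous once $\delta_1$ is small. For $N=\mathbb R^n$ they are just $f(y_\lambda)-f(p)$, and no smallness is needed. By Lemma~\ref{obstruction} all the $z_\lambda$ are equal at some point, and then so are all the $f(y_\lambda)$.
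\end{proof}

For parallelizable $N$ the next statement is~\cite[Theorem~1.3]{bk2016}.

\begin{cor}
Let $f:M\to N$ be continuous, and let $w_r$ be the last nonzero Stiefel--Whitney class of $f^*TN-TM$. If $r>\dim N-\dim M$ and $w_r^{q-1}\ne0$, then $f$ has coincident $q$-tuples of arbitrarily small diameter.
\end{cor}

\begin{proof}
Replace $N$ by its product with a Euclidean space so that the codimension becomes $d=r-1$. This changes neither the classes $w_i$ nor the coincident tuples. Now Theorem~\ref{main} gives $s_q(TM,f^*TN)=w_r^{q-1}\neq0$, and Lemma~\ref{maps} applies.
\end{proof}

We finish with~\cite[Theorem~3]{kar2010}, including its metric refinement. The distance in a projective space is the angle between lines, so that $\rho=\pi/2$.

\begin{thm}
\label{proj}
Let $q=2^k\ge2$, $d\ge0$, $q(d+1)<2^l-1$, and $m=2^l-2-d$. Then every continuous map $\mathbb RP^m\to\mathbb R^{m+d}$ has multiplicity at least $q$. Moreover, it has a coincident $q$-tuple in $Q^q(\mathbb RP^m,\delta_1,\ldots,\delta_k)$ whenever \textup{(\ref{deltas})} holds and $\delta_1<\pi/4$.
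\end{thm}

\begin{proof}
Write $H^*(\mathbb RP^m)=\mathbb F_2[a]/(a^{m+1})$. Since $(1+a)^{2^l}=1+a^{2^l}=1$, we have
$$
w(\epsilon^{m+d}-T\mathbb RP^m)=(1+a)^{-m-1}=(1+a)^{d+1}.
$$
So $w_{d+1}=a^{d+1}$ and all later classes vanish. By Theorem~\ref{main},
$$
s_q(T\mathbb RP^m,\epsilon^{m+d})=a^{(q-1)(d+1)}.
$$
This is nonzero, because $(q-1)(d+1)<2^l-1-(d+1)=m$. It remains to apply Lemma~\ref{maps}.
\end{proof}

\end{document}
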